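# A short proof of the Robert–Vétois converse to Druet's blow-up theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robert and Vétois proved that Druet's necessary condition for blow-up in the equation $\Delta_gu+hu=u^{(n+2)/(n-2)}$ is also sufficient when it holds to first order. We give a direct proof for all $n\ge4$, for zero and positive weak limits, and with convergence of the potentials in $C^p$ for any $1\le p\le\infty$. We keep the bubble fixed and vary the 1-jet of the potential. The reduced map then converges to the identity, and Brouwer's theorem concludes. No energy expansion, mass or genericity argument is needed. The same reduction also gives their theorems on linear perturbations $h_0+\epsilon f$.

## 1. Introduction

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge4$. Put $\Delta_g=-\operatorname{div}_g\nabla$, $q=\frac{n+2}{n-2}$ and $c_n=\frac{n-2}{4(n-1)}$, and consider
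$$\Delta_gu+hu=u^q,\qquad u>0.\tag{1}$$
Throughout, $h_0\in C^p(M)$ with $1\le p\le\infty$, and $\Delta_g+h_0$ is coercive. Either $u_0\equiv0$, or $n\ge6$ and $u_0\in C^2(M)$ solves (1) with $h=h_0$. Set
$$\varphi=h_0-c_n\operatorname{Scal}_g-2u_0\mathbf 1_{n=6}.$$

### Known results

Druet [D1, D2] proved that if $h_\epsilon\to h_0$ in $C^1$ and corresponding solutions of (1) blow up while converging weakly to $u_0$ in $L^{q+1}$, then $\varphi$ vanishes at some blow-up point. Robert and Vétois [RV] proved the converse at any point $\xi_0$ where
$$\varphi(\xi_0)=0,\qquad d\varphi(\xi_0)=0.\tag{2}$$

We say that $u_\epsilon$ *blows up with one bubble at $\xi_0$* if $u_\epsilon-u_0-U_{\delta_\epsilon,\xi_\epsilon}\to0$ in $H^1(M)$ for some $\delta_\epsilon\to0$ and $\xi_\epsilon\to\xi_0$. Here $U_{\delta,\xi}$ is the standard bubble, recalled in Section 2. This implies that $u_\epsilon\rightharpoonup u_0$ in $L^{q+1}$ and that the maximum of $u_\epsilon$ on every ball around $\xi_0$ tends to infinity.

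**Theorem A** ([RV, Theorems 1.2 and 1.3]). *Assume (2). For small $\epsilon>0$ there are $h_\epsilon\in C^p(M)$ and solutions $u_\epsilon\in C^2(M)$ of (1) with $h=h_\epsilon$, such that $h_\epsilon\to h_0$ in $C^p(M)$ and $u_\epsilon$ blows up with one bubble at $\xi_0$.*

They deduce this from a result on generic linear perturbations. For $p\ge2$, put $K_0=\Delta_g\varphi(\xi_0)+\frac{c_n}6|\operatorname{Weyl}_g(\xi_0)|^2$ and
$$K=\begin{cases}\mathfrak m&\text{if }n=4,5,\\ u_0(\xi_0)&\text{if }7\le n\le9\text{ and }u_0>0,\\ K_0+\frac{21}5u_0(\xi_0)&\text{if }n=10,\\ K_0&\text{otherwise.}\end{cases}$$
The mass $\mathfrak m$ is the constant term of the Green function of $\Delta_g+h_0$ in conformal normal coordinates at $\xi_0$; see Section 6.2.

**Theorem B** ([RV, Theorems 1.4 and 1.5]). *Assume (2) and $p\ge2$. Suppose that the Hessian of $\varphi$ at $\xi_0$ is nondegenerate and that $\Delta_g+h_0-qu_0^{q-1}$ is injective. Let $f\in C^p(M)$ and*
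$$\tilde f=\begin{cases}f+2(\Delta_g+h_0-2u_0)^{-1}(fu_0)&\text{if }n=6,\\ f&\text{otherwise.}\end{cases}$$
*If $K\tilde f(\xi_0)>0$, then for all small $\epsilon>0$ equation (1) with $h=h_0+\epsilon f$ has a solution $u_\epsilon\in C^2(M)$, and $u_\epsilon$ blows up with one bubble at $\xi_0$.*

The December 2019 version of [RV] has $672$ in place of $\frac{21}5$, because of a slip in evaluating a ratio of integrals. We recompute that ratio in Section 6.1. The slip does not affect Theorem A.

The only earlier proof I know is that of [RV]. It starts from the general reduction theorem of [RV2] and expands the reduced energy to second order, in the $C^1$ sense, in four separate regimes. For $n=4,5$ it also corrects the bubble by a global term. This gives Theorem B. Theorem A then follows by perturbing $h_0$ and $u_0$ until the nondegeneracy conditions hold, and passing to a diagonal sequence.

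### What is new

The theorems are those of [RV]; the contribution of this paper is the proof. Sections 2–5 prove Theorem A directly, using three observations.

1. **Vary the potential and fix the bubble.** The $n+1$ obstructions to solving (1) near a bubble are, to leading order, the value and the gradient of $\varphi$ at its centre. If we take these as the unknowns, the reduced map converges to the identity. No second-order term has to be computed.
2. **Measure the correction relative to the bubble.** One pointwise bound makes the correction negligible in every dimension $n\ge4$. The uncorrected bubble therefore suffices even for $n=4,5$.
3. **Cut off the nonlinearity when $u_0>0$.** This makes the linearization at $u_0$ coercive, so degeneracy of $u_0$ is irrelevant. The cut-off error is absorbed into the potential.

The proof gives slightly more than Theorem A. The bubble is centred exactly at $\xi_0$ and has any prescribed small scale. If $u_0\equiv0$, then $h_\epsilon-h_0$ lies in an $(n+1)$-dimensional space of smooth functions that depends only on $(M,g,\xi_0)$.

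Section 6, which is not needed for Theorem A, obtains Theorem B from the same reduction by computing one more term.

Reductions in weighted supremum norms are a standard technique; see [MP, dPFM, P]. Reading the potential off a chosen function is a device used in [DH]. The description of the kernel at a bubble by spherical harmonics is classical; compare [BE].

We use conformal normal coordinates, linear elliptic theory [GT], the contraction principle and Brouwer degree. We also use the elementary fact that an isolated singularity of size $O(r^{-s})$, with $s<n-2$, is removable for $\Delta\Phi+V\Phi=\psi$ when $V$ and $\psi$ are bounded. Indeed, cutting off a test function at radius $t$ produces an error $O(t^{n-2-s})$.

## 2. The bubble

We recall conformal normal coordinates [LP, Theorem 5.1 and its proof]. Fix $N\ge5$. For each $\xi$ there is a smooth $\Lambda_\xi>0$, with $\Lambda_\xi(\xi)=1$ and $d\Lambda_\xi(\xi)=0$, such that $g_\xi=\Lambda_\xi^{q-1}g$ satisfies, in its normal coordinates $x$ at $\xi$,
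$$\det g_\xi=1+O(|x|^N),\quad \operatorname{Scal}_{g_\xi}=O(|x|^2),\quad \Delta_{g_\xi}\operatorname{Scal}_{g_\xi}(\xi)=\tfrac16|\operatorname{Weyl}_g(\xi)|^2.\tag{3}$$
The construction determines a finite jet of $\Lambda_\xi$ from the curvature and its derivatives at $\xi$. So $\Lambda_\xi$ and $x$ can be taken smooth in $\xi$ near $\xi_0$. For Theorem A only $\xi=\xi_0$ is used.

By conformal covariance, the transformation
$$(h,u)\longmapsto\big(c_n\operatorname{Scal}_{g_\xi}+\Lambda_\xi^{1-q}(h-c_n\operatorname{Scal}_g),\ u/\Lambda_\xi\big)\tag{4}$$
identifies (1) for $g$ with (1) for $g_\xi$. It preserves coercivity, and injectivity of the linearized operator. Let $(h_*,u_*)$ be the transform of $(h_0,u_0)$ for $\xi=\xi_0$. From now on, $\Delta$ and integrals over $M$ refer to $g_\xi$. Constants are independent of small $\delta>0$ and of $\xi$ near $\xi_0$. Indices range over $1\le i\le n$ and $0\le j\le n$.

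Fix a small coordinate ball $B=\{|x|<r_0\}$. Extend $x_i$ and $r^2=|x|^2$ from $B$ to smooth functions on $M$, smoothly in $\xi$ and with $r>0$ off $\xi$. Put $\kappa=\frac{n-2}2$ and
$$\rho=\sqrt{\delta^2+r^2},\qquad W=\Big(\frac{\sqrt{n(n-2)}\,\delta}{\rho^2}\Big)^{\kappa},\qquad Z_0=\kappa\frac{r^2-\delta^2}{\rho^2}W,\qquad Z_i=\kappa\frac{2\delta x_i}{\rho^2}W.$$
The standard bubble is $U_{\delta,\xi}=\Lambda_\xi W$. It differs from the truncated bubble of [RV] by $O(\delta^\kappa)$ in $C^1$. Note that $W^{q-1}=n(n-2)\delta^2\rho^{-4}\le C\rho^{-2}$.

In $B$ we have $W=\delta^{-\kappa}U(x/\delta)$, where $U(y)=\big(\sqrt{n(n-2)}/(1+|y|^2)\big)^\kappa$, and
$$Z_0=-\kappa W-x\cdot\partial W,\qquad Z_i=-\delta\,\partial_iW.$$
For the Euclidean Laplacian, $\Delta_0W=W^q$ and $\Delta_0Z_j=qW^{q-1}Z_j$. Moreover $\Delta-\Delta_0=O(r^2)\partial^2+O(r)\partial$. On radial functions this difference is $-(\partial_r\log\sqrt{\det g_\xi})\,\partial_r=O(r^4)\partial_r$. Hence, with $Y_0=W$ and $Y_i=\delta W/\rho$,
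$$\Delta W=W^q+O(\rho^3W),\qquad |Z_j|+|\Delta Z_j-qW^{q-1}Z_j|\le CY_j.\tag{5}$$
These bounds also hold outside $B$, where $\rho\asymp1$.

Define weighted norms and an average by
$$\|\psi\|_s=\sup_M\frac{|\psi|}{\rho^sW},\qquad \langle\psi\rangle=\frac1\mu\int_B\psi W^2\,dx,\qquad \mu=\int_BW^2\,dx.$$
We have $\mu\sim\text{const}\cdot\delta^2\log\frac1\delta$ if $n=4$, and $\mu\sim\delta^2\int_{\mathbb R^n}U^2$ if $n\ge5$. Away from $\xi$ we have $W^2=O(\delta^{n-2})=o(\mu)$. Thus *the average $\langle\cdot\rangle$ converges to evaluation at $\xi$ as $\delta\to0$.*

Let $\nu_0=\mu$ and $\nu_i=\delta\mu/2$, and set $\pi_j\psi=\nu_j^{-1}\int_M\psi Z_j$. The definitions give
$$\frac1{\nu_0}\int_M|\psi|Y_0\le C\|\psi\|_s\langle\rho^s\rangle,\qquad \frac1{\nu_i}\int_M|\psi|Y_i\le C\|\psi\|_s\langle\rho^{s-1}\rangle.\tag{6}$$
In $B$ we have $WZ_0=-\kappa W^2-\frac12x\cdot\partial(W^2)$ and $WZ_i=-\frac\delta2\partial_i(W^2)$. Integrating by parts, we get for $k\in C^1(M)$
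$$\begin{aligned}\pi_0(kW)&=\langle k+\tfrac12x\cdot\partial k\rangle+O(\langle\rho^3\rangle\sup|k|),\\ \pi_i(kW)&=\langle\partial_ik\rangle+O(\langle\rho^3\rangle\sup|k|).\end{aligned}\tag{7}$$
The errors come from the volume element $(1+O(r^5))\,dx$, from $\partial B$ and from $M\setminus B$. For the last two we use $\delta^{n-2}/\mu\le C\langle\rho^3\rangle$.

## 3. The linear estimate

Fix a smooth $\eta:M\to[0,1]$, equal to $1$ near $\xi_0$ and identically $1$ if $u_0\equiv0$, such that
$$\Delta_{g_{\xi_0}}+V\ \text{ is injective, where }\ V=h_*-q\eta u_*^{q-1}.\tag{8}$$
Such an $\eta$ always exists. If $u_0>0$ and $\eta$ has small support, then $\eta u_*^{q-1}$ is small in $L^{n/2}$. The operator in (8) is then coercive, by the Hölder and Sobolev inequalities.

Define
$$L=\Delta+V-qW^{q-1},\qquad \Pi\phi=\sum_j\Big(\int_MW^{q-1}Z_j\phi\Big)W^{q-1}Z_j.$$

**Lemma 1.** *Let $0<\gamma<n-2$. For $(\delta,\xi)$ close to $(0,\xi_0)$, the operator $L+\Pi:H^{2,n}(M)\to L^n(M)$ is invertible, and*
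$$\|(L+\Pi)^{-1}\psi\|_\gamma\le C\|\psi\|_{\gamma-2}\qquad\text{for all }\psi\in C^0(M).$$

*Proof.* It suffices to prove $\|\phi\|_\gamma\le C\|(L+\Pi)\phi\|_{\gamma-2}$ for $\phi\in C^2$. Indeed, $L+\Pi$ is Fredholm of index zero, solutions with $C^1$ right-hand side are $C^2$, and $C^1$ is dense in $C^0$.

Suppose instead that $\|\phi\|_\gamma=1$ and $\|(L+\Pi)\phi\|_{\gamma-2}\to0$ along a sequence $(\delta,\xi)\to(0,\xi_0)$. Put $w=\rho^\gamma W$ and $\sigma=n-2-\gamma$. Since $\int_M\rho^\gamma W^{q+1}=O(\delta^\gamma)$, we have $|\Pi\phi|\le C\delta^\gamma W^q\le C\delta^2\rho^{-4}w$. Therefore
$$|\Delta\phi|\le\big(o(1)\rho^{-2}+C+C\delta^2\rho^{-4}\big)w.$$
On the other hand, $w$ is a constant multiple of $\rho^{-\sigma}$, and
$$\Delta_0\rho^{-\sigma}=\sigma\big(n-(\sigma+2)r^2/\rho^2\big)\rho^{-\sigma-2}\ge\sigma\gamma\rho^{-\sigma-2}.$$
So $\Delta w\ge(\sigma\gamma\rho^{-2}-C)w$ on $M$. After a change of sign, $\phi\le w$ with equality at some point $\zeta$. There $\Delta w\le\Delta\phi$, which gives
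$$\sigma\gamma\le o(1)+C\rho(\zeta)^2+C\delta^2/\rho(\zeta)^2.$$
Along a subsequence, either $\rho(\zeta)$ is bounded below or $\rho(\zeta)=O(\delta)$.

In the first case, elliptic estimates show that a subsequence of $\delta^{-\kappa}\phi$ converges locally uniformly on $M\setminus\{\xi_0\}$ to some $\Phi\not\equiv0$. It satisfies $(\Delta_{g_{\xi_0}}+V)\Phi=0$ and $\Phi=O(r^{-\sigma})$. The singularity is removable, which contradicts (8).

In the second case, a subsequence of $\delta^{\kappa-\gamma}\phi(\delta y)$ converges locally uniformly on $\mathbb R^n$ to a nonzero function $U\Psi$, with $|\Psi|\le(1+|y|^2)^{\gamma/2}$. Using dominated convergence in $\Pi\phi$, we find
$$(\Delta_0-qU^{q-1})(U\Psi)+\kappa^2\sum_j\Big(\int_{\mathbb R^n}U^{q+1}\omega_j\Psi\Big)U^q\omega_j=0,$$
where $\omega=(|y|^2-1,2y)/(1+|y|^2)$ is inverse stereographic projection. The metric $U^{q-1}dy^2$ is $\frac{n(n-2)}4$ times the round metric. By conformal covariance the equation becomes
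$$(\Delta_{S^n}-n)\Psi+c\,\Pi_1\Psi=0$$
away from the pole. Here $c>0$, and $\Pi_1$ is the orthogonal projection onto the first spherical harmonics. The singularity at the pole is removable because $\gamma<n-2$. The kernel of $\Delta_{S^n}-n$ is exactly the range of $\Pi_1$, so expansion in spherical harmonics gives $\Psi=0$. This is a contradiction. ∎

## 4. The reduction

Consider *data* $(\delta,\xi,h,b)$ close to $(0,\xi_0,h_*,u_*)$, where $h,b\in C^1(M)$ and $b\equiv0$ if $u_0\equiv0$. Thus either $b\equiv0$, or $b>0$ and $q\le2$. Constants are uniform in the data. We study the equation
$$\Delta v=Q(v),\qquad Q(t)=\eta\big((b+t)_+^q-b^q\big)-ht.\tag{9}$$
If $\Delta b+hb=b^q$, if $v$ solves (9), and if $u=b+v>0$, then $u$ solves (1) for $g_\xi$ with the potential
$$h+(1-\eta)\frac{u^q-b^q}{u}.\tag{10}$$
Put $k=h-2b\mathbf 1_{n=6}$.

**Proposition 2.** *For data close enough to $(0,\xi_0,h_*,u_*)$ there is $v=W+\phi\in C^2(M)$, with $\|\phi\|_{9/5}\le C$ and $\|\phi\|_{H^1}^2\le C\mu$, such that the numbers $\theta_j=\pi_j(\Delta v-Q(v))$ depend continuously on the data and satisfy*
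$$\theta_0=\langle k\rangle+O(\langle\rho^{1/2}\rangle),\qquad\theta_i=\langle\partial_ik\rangle+O(\langle\rho^{1/2}\rangle).\tag{11}$$
*If $\theta=(\theta_0,\dots,\theta_n)$ vanishes, then $v$ solves (9) and $b+v>0$.*

*Proof.* **Step 1: the residual.** Let $R=\Delta W-Q(W)$ and $I(s,t)=(s+t)^q-s^q-t^q$. We have $I(b,W)=0$ if $n\le5$, and $I(b,W)=2bW$ if $n=6$. Since $\rho\asymp1$ on the support of $1-\eta$, (5) gives
$$R=kW-J+O(\rho^3W),\qquad J=\mathbf 1_{n\ge7}\,I(b,W).\tag{12}$$
For $n\ge7$ we claim that
$$0\le J\le C\min(W,W^{q-1}),\qquad \pi_jJ=O(\delta^{(n-6)/2}).\tag{13}$$
For $s,t\ge0$ we have $0\le\partial_sI\le qt^{q-1}$. As $I$ is symmetric and $I(0,t)=0$, this gives the first bound. The estimate of $\pi_0J$ follows because $\mu^{-1}\int_MW^q=O(\delta^{(n-6)/2})$.

Next, $J=I(b(\xi),W)+O(\rho W^{q-1})$, and $\int_BI(b(\xi),W)Z_i\,dx=0$ by oddness. The remaining terms in $\int_MJZ_i$ are $O(\int_M\rho W^{q-1}Y_i)=O(\delta\int_MW^q)$. This proves (13). In particular $R=O(W)$ in every dimension.

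**Step 2: the correction.** Let $S(t)=Q(W+t)-Q(W)+Vt-qW^{q-1}t$, so that $S(0)=0$. For $v=W+\phi$,
$$\Delta v-Q(v)=R+L\phi-S(\phi).\tag{14}$$
By Lemma 1 we can fix $A$, independent of the data, with $\|(L+\Pi)^{-1}R\|_{9/5}\le A/4$. For $|t|\le A\rho^{9/5}W$,
$$S'(t)=q\eta\big((b+W+t)_+^{q-1}-u_*^{q-1}\big)-qW^{q-1}+h_*-h=O\big(1+W^{q-2}|t|\big).\tag{15}$$
Indeed, deleting $b$ changes the first power by at most $b^{q-1}$, and $(1+s)_+^{q-1}-1=O(|s|)$ for bounded $s=t/W$.

Thus $\rho^2|S'(t)|\le C\rho^{9/5}$. As the data tend to $(0,\xi_0,h_*,u_*)$, we also have $S'(t)\to0$ uniformly wherever $\rho$ is bounded below. Together these give
$$\sup\big\{\rho^2|S'(t)|:\ |t|\le A\rho^{9/5}W\big\}\longrightarrow0\quad\text{uniformly on }M.\tag{16}$$
By Lemma 1 and (16), the map $\phi\mapsto(L+\Pi)^{-1}(S(\phi)-R)$ is a $\frac12$-contraction of the ball $\{\phi\in C^0:\|\phi\|_{9/5}\le A\}$. Its fixed point solves
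$$(L+\Pi)\phi=S(\phi)-R.\tag{17}$$
The fixed point has norm at most $A/2$, and the map and the weight depend continuously on the data. Hence so does $\phi\in C^0$. Elliptic regularity gives $\phi\in C^2$. Equation (17) gives $\|\Delta\phi\|_{-1/5}\le C$, so
$$\|\phi\|_{H^1}^2=\int_M\phi(\Delta\phi+\phi)\le C\mu.$$

**Step 3: the case $\theta=0$.** By (14) and (17), $\Delta v-Q(v)=-\Pi\phi$. In particular $\theta$ is continuous in the data. Write $\Pi\phi=W^{q-1}Z$ with $Z$ in the span of the $Z_j$. If $\theta=0$, then $\int_MW^{q-1}Z^2=0$, so (9) holds.

We have $v>0$ where $A\rho^{9/5}<1$, and $v=O(\delta^\kappa)$ elsewhere. If $u_0>0$, this gives $b+v>0$. If $u_0\equiv0$, then $(\Delta+h)v=v_+^q$ with $\Delta+h$ coercive, and the maximum principle gives $v>0$.

**Step 4: the estimate of $\theta$.** Testing (14) with $Z_j$ gives
$$\nu_j\theta_j=\int_MRZ_j+\int_M\phi\,LZ_j-\int_MS(\phi)Z_j.\tag{18}$$
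Put $e=|\phi|+W^{q-2}\phi^2$. By (5) and (15), the last two integrands are $O(eY_j)$. So (6) yields, for any fixed $s$,
$$|\theta_0-\pi_0R|\le C\|e\|_s\langle\rho^s\rangle,\qquad|\theta_i-\pi_iR|\le C\|e\|_s\langle\rho^{s-1}\rangle.\tag{19}$$
Since $\|\phi\|_{9/5}\le A$ and $W^{q-1}\le C\rho^{-2}$, we have $\|e\|_{8/5}\le C$. Both errors in (19) are therefore $O(\langle\rho^{3/5}\rangle)$. Now (6), (7), (12) and (13) give (11), because $\delta^{(n-6)/2}\le\langle\rho^{1/2}\rangle$ for $n\ge7$. ∎

## 5. Proof of Theorem A

Take $\xi=\xi_0$. By (2), (3) and (4), the function
$$k_*=h_*-2u_*\mathbf 1_{n=6}=c_n\operatorname{Scal}_{g_{\xi_0}}+\Lambda_{\xi_0}^{1-q}\varphi$$
vanishes at $\xi_0$ together with its gradient.

**Prescribing the 1-jet.** For small $a\in\mathbb R^{n+1}$, let $\ell^a=a_0+\sum_ia_ix_i$. We construct $(h^a,b^a)\in C^p\times C^p$, continuous in $a$ and equal to $(h_*,u_*)$ at $a=0$, such that
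$$\Delta b^a+h^ab^a=(b^a)^q,\qquad h^a=h_*+\ell^a+O(r^2),\qquad b^a=u_*+O(r^2).\tag{20}$$

If $u_0\equiv0$, take $h^a=h_*+\ell^a$ and $b^a=0$.

If $u_0>0$, then $u_*\in C^{p+1}$ by elliptic regularity. Let $\alpha_0+\alpha\cdot x$ be the first-order Taylor polynomial of $u_*\ell^a$ at $\xi_0$, and put
$$w^a=r^2\Big(\frac{\alpha_0}{2n}+\frac{\alpha\cdot x}{2n+4}\Big),\qquad b^a=u_*+w^a,\qquad h^a=(b^a)^{q-1}+\frac{h_*u_*-u_*^q-\Delta w^a}{b^a}.$$
The function $w^a$ is smooth on $M$ and linear in $a$, and $-\Delta w^a=u_*\ell^a+O(r^2)$. This gives (20).

In both cases $k^a=h^a-2b^a\mathbf 1_{n=6}$ satisfies $(k^a(\xi_0),\partial k^a(\xi_0))=a$.

**Solving the reduced equation.** Fix a small closed ball $D$ around $0\in\mathbb R^{n+1}$. Apply Proposition 2 to $(\delta,\xi_0,h^a,b^a)$ for $a\in D$. The family $\{k^a:a\in D\}$ is compact in $C^1$, and $\langle\cdot\rangle$ converges to evaluation at $\xi_0$. So (11) gives
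$$\theta(\delta,a)\longrightarrow a\quad\text{as }\delta\to0,\text{ uniformly for }a\in D.$$
For small $\delta$, the continuous map $a\mapsto a-\theta(\delta,a)$ therefore sends $D$ into itself. By Brouwer's theorem it has a fixed point $a_\delta$. Then $\theta(\delta,a_\delta)=0$ and $a_\delta\to0$.

Write $(h,b)=(h^{a_\delta},b^{a_\delta})$. By Proposition 2, $u=b+v$ is a positive $C^2$ solution with potential (10), and $u-u_*-W\to0$ in $H^1$.

**Convergence of the potentials.** We know that $(h,b)\to(h_*,u_*)$ in $C^p$. If $u_0\equiv0$, the potential (10) is just $h$.

Suppose $u_0>0$, and work locally on $M\setminus\{\xi_0\}$. There $v\to0$ in $C^0_{\rm loc}$. Assume that $v\to0$ in $C^m_{\rm loc}$ for an integer $m\le p$. Since $u_*>0$, we get $u^q-b^q\to0$ in $C^m_{\rm loc}$. Then (9) and elliptic estimates give $v\to0$ in $C^{m+1}_{\rm loc}$. By induction, the second term of (10), which vanishes near $\xi_0$, tends to $0$ in $C^p(M)$.

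Undoing (4) and setting $\epsilon=\delta$ proves Theorem A. ∎

## 6. Proof of Theorem B

Take $\eta\equiv1$, which satisfies (8) by hypothesis. If $u_0>0$, the implicit function theorem in $C^{2,1/2}$ gives a $C^1$ curve $u_{0,\epsilon}$ of solutions of (1) with $h=h_0+\epsilon f$. It starts at $u_0$ with derivative $-(\Delta_g+h_0-qu_0^{q-1})^{-1}(fu_0)$. If $u_0\equiv0$, put $u_{0,\epsilon}=0$.

Let $(h,b)$ be the transform (4) of $(h_0+\epsilon f,u_{0,\epsilon})$. Then
$$k=c_n\operatorname{Scal}_{g_\xi}+\Lambda_\xi^{1-q}\big(\varphi+\epsilon\tilde f+o(\epsilon)\big),$$
with the error measured in $C^2$. Define a function of small $\delta>0$, increasing from $0$, by
$$\tau=\begin{cases}1/\log\frac1\delta&\text{if }n=4,\\ \delta&\text{if }n=5,\\ \delta^2\log\frac1\delta&\text{if }n=6,\\ \delta^{(n-6)/2}&\text{if }7\le n\le9\text{ and }u_0>0,\\ \delta^2&\text{otherwise.}\end{cases}$$
For $(t,z)\in(0,\infty)\times\mathbb R^n$, choose $\delta$ so that $\tau=\epsilon t$. Let $\xi$ be the point with coordinates $\sqrt\epsilon\,z$ in the chart at $\xi_0$. All limits below are as $\epsilon\to0$, locally uniformly in $(t,z)$.

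Let $H$ be the Hessian matrix of $\varphi$ at $\xi_0$. We have $k\to k_*$ in $C^2$, and by (2) and (3),
$$k(\xi)=\epsilon\big(\tilde f(\xi_0)+\tfrac12z\cdot Hz\big)+o(\epsilon),\quad \partial k(\xi)=\sqrt\epsilon\,Hz+o(\sqrt\epsilon),\quad \Delta k(\xi)\to K_0.\tag{21}$$
We will show that, for some constant $c>0$,
$$\theta_0=k(\xi)-cK\tau+o(\tau),\qquad\theta_i=\partial_ik(\xi)+o(\sqrt\tau).\tag{22}$$

Granting (22), the continuous maps $(t,z)\mapsto(\theta_0/\epsilon,\theta_1/\sqrt\epsilon,\dots,\theta_n/\sqrt\epsilon)$ converge locally uniformly to
$$\big(\tilde f(\xi_0)+\tfrac12z\cdot Hz-cKt,\ Hz\big).$$
This limit has a nondegenerate zero at $z=0$, $t=\tilde f(\xi_0)/(cK)>0$. By Brouwer degree, $\theta$ vanishes at a nearby point for every small $\epsilon$. Proposition 2 then gives the required solution $u_\epsilon=u_{0,\epsilon}+\Lambda_\xi(W+\phi)$.

It remains to prove (22). We use the following bounds for $s>0$, obtained in polar coordinates:
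$$\langle\rho^s\rangle=\begin{cases}O(\delta^s)&\text{if }s<n-4,\\ O(\delta^s\log\frac1\delta)&\text{if }s=n-4,\\ O(\delta^{n-2}/\mu)&\text{if }s>n-4.\end{cases}\tag{23}$$

### 6.1. Dimensions $n\ge6$

Here $\delta^2\le\tau\le\delta^{1/2}$. We first show that $\phi$ is negligible. By (16), (17) and Lemma 1,
$$\|\phi\|_\gamma\le C\|R\|_{\gamma-2}\qquad\text{for }\gamma=2\text{ and }\gamma=\tfrac52.$$
The case $\gamma=2$ gives $|\phi|\le C\rho^2W$, hence $e\le C|\phi|$. The case $\gamma=\frac52$ then gives $\|e\|_{5/2}\le C\|R\|_{1/2}$.

By (21), $|k|\le C(\tau+\rho)\le C\rho^{1/2}$. For $n\ge7$, (13) gives
$$J\le CW\min\big(1,(\rho^2/\delta)^{(n-6)/2}\big)\le C\delta^{-1/4}\rho^{1/2}W.$$
So $\|e\|_{5/2}$ is $O(1)$ if $n=6$ and $O(\delta^{-1/4})$ if $n\ge7$. By (19) and (23), $\theta_0-\pi_0R$ is $O(\delta^2)$ if $n=6$ and $O(\delta^{9/4})$ if $n\ge7$. In both cases it is $o(\tau)$. Likewise $\theta_i-\pi_iR=O(\delta^{5/4})=o(\sqrt\tau)$.

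We now compute $\pi_jR$ from (12). The quantity $\langle r^2\rangle$ is asymptotic to a positive multiple of $\tau$ if $n=6$, and to $\delta^2\int|y|^2U^2/\int U^2$ if $n\ge7$. By (23), $\langle\rho^3\rangle=o(\langle r^2\rangle)$, $\langle\rho^2\rangle=o(\delta)$ and $\langle\rho\rangle=O(\delta)$. So the term $O(\rho^3W)$ in (12) is negligible, by (6). Taylor's formula and parity in (7) give
$$\pi_0(kW)=k(\xi)-\Big(\frac{K_0}n+o(1)\Big)\langle r^2\rangle,\qquad\pi_i(kW)=\partial_ik(\xi)+o(\delta).$$

The term $J$ is present only if $n\ge7$ and $u_0>0$. Then $\pi_iJ=O(\tau)$ by (13). At $x=\delta y$, the ratio $J/W^{q-1}$ is bounded and tends to $qu_0(\xi_0)$. Also $q\int U^{q-1}(-\kappa U-y\cdot\partial U)=\kappa\int U^q$. By dominated convergence,
$$\pi_0J=\Big(\kappa\,u_0(\xi_0)\frac{\int U^q}{\int U^2}+o(1)\Big)\delta^{(n-6)/2}.$$
This term dominates $\langle r^2\rangle$ if $n\le9$ and is negligible if $n\ge11$. If $n=10$, then $U=80^2(1+|y|^2)^{-4}$, and the coefficient of $u_0(\xi_0)$ relative to $K_0$ is
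$$40\,\frac{\int U^{3/2}}{\int|y|^2U^2}=\frac{40}{80}\cdot\frac{\int_0^\infty s^4(1+s)^{-6}\,ds}{\int_0^\infty s^5(1+s)^{-8}\,ds}=\frac12\cdot\frac{1/5}{1/42}=\frac{21}5.$$
This proves (22) for $n\ge6$. As a check on the constant, $\frac{c_{10}}6\cdot\frac5{21}=\frac5{567}$ is the known ten-dimensional threshold for $u_0/|\operatorname{Weyl}_g|^2$ in the sign-changing problem [RV3, PV].

### 6.2. Dimensions $n=4,5$

Here $b=0$, $k=h$ and $V=h_*$. By (19) with $s=\frac85$, together with (6), (7) and (12),
$$\theta_i=\partial_ik(\xi)+O(\langle\rho^{3/5}\rangle).$$
By (23) the error is $O(\tau^{3/5})=o(\sqrt\tau)$.

To compute $\theta_0$, put
$$\Gamma=\frac{r^{2-n}}{(n-2)|S^{n-1}|}\quad(\text{centred at }\xi_0),\qquad\lambda=(n-2)|S^{n-1}|\big(\sqrt{n(n-2)}\,\delta\big)^\kappa.$$
Then $W/\lambda\to\Gamma$ and $Z_0/\lambda\to\kappa\Gamma$ smoothly away from $\xi_0$. Also $\lambda^2/\mu$ is asymptotic to a positive multiple of $\tau$.

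Let $\ell=k(\xi)+\sum_i\partial_ik(\xi)x_i$. Then $\ell\to0$ uniformly and $R-\ell W=O(\rho^2W)$. By (7) and (23), $\pi_0(\ell W)=k(\xi)+o(\tau)$. Away from $\xi_0$,
$$(R-\ell W)/\lambda\to F,\qquad LZ_0/\lambda\to\kappa F,\qquad\text{where }F=(\Delta_{g_{\xi_0}}+h_*)\Gamma=O(r^{4-n}).$$

Let $G$ be the Green function of $\Delta_{g_{\xi_0}}+h_*$ with pole $\xi_0$. It is the Green function of $\Delta_g+h_0$ divided by $\Lambda_{\xi_0}$. The function $\beta=G-\Gamma$ solves $(\Delta_{g_{\xi_0}}+h_*)\beta=-F$. It is continuous because $F\in L^s$ for some $s>n/2$. The mass is by definition $\mathfrak m=\beta(\xi_0)$, and Green's formula gives
$$\mathfrak m=-\int_MGF.$$

By (17) and elliptic estimates, $\phi/\lambda$ is precompact in $C^0_{\rm loc}(M\setminus\{\xi_0\})$. Every limit solves the same equation as $\beta$ and is $O(r^{9/5+2-n})$. Its difference from $\beta$ has a removable singularity, so it vanishes by (8). Thus $\phi/\lambda\to\beta$.

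Finally, $S(\phi)=(h_*-h)\phi+O(W^{q-2}\phi^2)$, and $\int_MW^{q-1}\phi^2=O(\delta^{18/5})=o(\lambda^2)$. So (18) reads
$$\frac\mu{\lambda^2}\big(\theta_0-\pi_0(\ell W)\big)=\int_M\frac{(R-\ell W)Z_0+\phi\,LZ_0+(h-h_*)\phi Z_0}{\lambda^2}+o(1).$$
The integrand is $O(r^{29/5-2n})$, which is uniformly integrable because $n<\frac{29}5$. The right-hand side therefore tends to $\kappa\int_M(\Gamma+\beta)F=-\kappa\mathfrak m$. This proves (22) for $n=4,5$ and completes the proof of Theorem B. ∎

## References

[BE] G. Bianchi and H. Egnell, *A note on the Sobolev inequality*, J. Funct. Anal. 100 (1991), 18–24.

[dPFM] M. del Pino, P. Felmer and M. Musso, *Two-bubble solutions in the super-critical Bahri–Coron's problem*, Calc. Var. Partial Differential Equations 16 (2003), 113–145.

[D1] O. Druet, *From one bubble to several bubbles: the low-dimensional case*, J. Differential Geom. 63 (2003), 399–473.

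[D2] O. Druet, *La notion de stabilité pour des équations aux dérivées partielles elliptiques*, Ensaios Matemáticos 19, 2010.

[DH] O. Druet and E. Hebey, *Blow-up examples for second order elliptic PDEs of critical Sobolev growth*, Trans. Amer. Math. Soc. 357 (2005), 1915–1929.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[LP] J. M. Lee and T. H. Parker, *The Yamabe problem*, Bull. Amer. Math. Soc. 17 (1987), 37–91.

[MP] R. Mazzeo and F. Pacard, *Constant scalar curvature metrics with isolated singularities*, Duke Math. J. 99 (1999), 353–418.

[P] B. Premoselli, *A pointwise finite-dimensional reduction method for a fully coupled system of Einstein–Lichnerowicz type*, arXiv:1605.05468.

[PV] B. Premoselli and J. Vétois, *Sign-changing blow-up for the Yamabe equation at the lowest energy level*, arXiv:2206.08770.

[RV] F. Robert and J. Vétois, *Blowing-up solutions for second-order critical elliptic equations: the impact of the scalar curvature*, Int. Math. Res. Not. (2023); arXiv:1912.09376. Theorem numbers refer to the version of December 2019.

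[RV2] F. Robert and J. Vétois, *A general theorem for the construction of blowing-up solutions to some elliptic nonlinear equations via Lyapunov–Schmidt's finite-dimensional reduction*, in Concentration Analysis and Applications to PDE, Trends in Mathematics, Birkhäuser, 2013, 85–116.

[RV3] F. Robert and J. Vétois, *Sign-changing blow-up for scalar curvature type equations*, Comm. Partial Differential Equations 38 (2013); arXiv:1210.2244.
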